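\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\HBM}{\mathrm H^{\mathrm{BM}}}
\newcommand{\oM}{\overline M}
\newcommand{\oC}{\overline C}
\newcommand{\oMpre}{\overline M{}^{\mathrm{pre}}}
\newcommand{\oCpre}{\overline C{}^{\mathrm{pre}}}
\newcommand{\RoM}{\mathbb R\overline M}
\newcommand{\st}{\mathrm{st}}
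\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title[The non-archimedean Behrend-Manin axioms]{A short proof of the Behrend-Manin axioms in non-archimedean geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porta and Yu showed that the virtual fundamental classes of derived stacks of non-archimedean stable maps obey the Behrend-Manin axioms.
We give a short proof of their theorem, including its derived pullback diagrams, over any base and in any characteristic.
Each operation on curves is performed over a smooth underived moduli stack, and its effect on derived structures is read off from one formula for tangent complexes.
We need neither the stabilization of derived families nor an auxiliary degeneration of the moduli stack.
\end{abstract}

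\maketitle
\tableofcontents

\section{Introduction}

Gromov-Witten theory attaches numbers to a smooth variety by integrating over its moduli stacks of stable maps.
These stacks seldom have the expected dimension, so one integrates against virtual fundamental classes, and the structure of the theory comes from the way these classes fit together.
Behrend and Manin \cite{BM} isolated the necessary compatibilities.
Behrend \cite{Beh} verified them for projective varieties by means of perfect obstruction theories (see \cite{BF}).

Mirror symmetry calls for the same theory with non-archimedean analytic targets.
Porta and Yu \cite{PY} built it by applying Khan's construction of fundamental classes \cite{Kha} to derived analytic stacks of stable maps, with rigid analytic motives (see \cite{Ayo,AGV}) in the role of Chow groups.
The aim of this paper is to give a simpler proof of their main theorem, which we now state.
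The notation is recalled in Sections \ref{sec:vfc} and \ref{sec:maps}.

\begin{theorem}[see Section \ref{sec:axioms}] \label{thm:main}
Let $X\to S$ be a smooth morphism of rigid $k$-analytic spaces.
For an A-graph $(\tau,\beta)$, write $\RoM(\tau,\beta)$ for the derived stack of $(\tau,\beta)$-marked stable maps into $X/S$, and $[\RoM(\tau,\beta)]$ for its virtual fundamental class relative to $S$.

\medskip\noindent
(1) Mapping to a point:
For $\tau$ connected, the truncation of $\RoM(\tau,0)$ is $\oM_\tau\times X$.
If $\pi\colon\oC_\tau\to\oM_\tau$ is the universal curve, then
\[[\RoM(\tau,0)]=c_{g(\tau)\dim X/S}\big(\rR^1\pi_*\cO_{\oC_\tau}\boxtimes\bbT_{X/S}\big)\cap[\oM_\tau\times X].\]

\medskip\noindent
(2) Products:
Any two A-graphs satisfy
\[[\RoM(\tau_1\sqcup\tau_2,\beta_1\sqcup\beta_2)]=[\RoM(\tau_1,\beta_1)]\boxtimes[\RoM(\tau_2,\beta_2)].\]

\medskip\noindent
(3) Cutting edges:
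Suppose that $\sigma$ results from cutting an edge $e$ of $\tau$ into two tails $v,w$.
Then
\[\begin{tikzcd}
\RoM(\tau,\beta)\rar\dar{\ev_e}&\RoM(\sigma,\beta)\dar{\ev_v\times\ev_w}\\
X\rar{\Delta}&X\times_SX
\end{tikzcd}\]
is a derived pullback, and $[\RoM(\tau,\beta)]=\Delta^![\RoM(\sigma,\beta)]$.

\medskip\noindent
(4) Universal curve:
Suppose that $\sigma$ results from forgetting a tail $t$ at a vertex $w$ of $\tau$.
Then the forgetful map $\pi$ fits into a derived pullback
\[\begin{tikzcd}
\RoM(\tau,\beta)\rar{\pi}\dar&\RoM(\sigma,\beta)\dar\\
\oCpre_w\rar&\oMpre_\sigma,
\end{tikzcd}\]
and $[\RoM(\tau,\beta)]=\pi^![\RoM(\sigma,\beta)]$.

\medskip\noindent
(5) Forgetting tails:
In the situation of (4), let $\Phi\colon\oM_\tau\to\oM_\sigma$ be the forgetful map of stable curves.
Then
\[\begin{tikzcd}
\RoM(\tau,\beta)\rar{\Psi}\dar&\oM_\tau\times_{\oM_\sigma}\RoM(\sigma,\beta)\dar\\
\oCpre_w\rar&\oM_\tau\times_{\oM_\sigma}\oMpre_\sigma
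\end{tikzcd}\]
is a derived pullback, and $\Psi_*[\RoM(\tau,\beta)]=\Phi^![\RoM(\sigma,\beta)]$.

\medskip\noindent
(6) Contracting edges:
Suppose that $\sigma$ results from contracting an edge or a loop of $\tau$.
Let $\Phi\colon\oM_\tau\to\oM_\sigma$ be the gluing map, and let $\beta_j$ run over the classes on $\tau$ that induce a given class $\beta$ on $\sigma$.
Then
\[\begin{tikzcd}
\coprod_j\RoM(\tau,\beta_j)\rar{\Psi}\dar&\oM_\tau\times_{\oM_\sigma}\RoM(\sigma,\beta)\dar\\
\oMpre_\tau\rar&\oM_\tau\times_{\oM_\sigma}\oMpre_\sigma
\end{tikzcd}\]
is a derived pullback, and $\sum_j\Psi_*[\RoM(\tau,\beta_j)]=\Phi^![\RoM(\sigma,\beta)]$.
\end{theorem}

As in \cite{PY}, all modular graphs are stable.
The description of the truncation in (1) presupposes, there as here, that $\tau$ is connected and that maps of class $0$ are constant (see Remark \ref{rem:constant}).

The proof in \cite{PY} draws its geometry from the companion paper \cite{PYK}.
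In that paper, the forgetful map is obtained by stabilizing derived families \'etale locally and gluing the results through a universal property.
The stack of constant maps is degenerated to a normal bundle, which requires a theory of relative derived analytification.
We use neither construction, and we prove all the pullback diagrams here.

Our starting point is that a morphism $c\colon C'\to C$ of proper flat families induces, by precomposition, a morphism between their derived stacks of maps to $X$.
Its relative tangent complex at $f\colon C\to X$ is the cohomology of
\[f^*\bbT_{X/S}\otimes K_c,\qquad\text{where } K_c\coloneqq\fib(\cO_C\to\rR c_*\cO_{C'}).\]
The projection of a curve to its base has $K_c=\rR^1c_*\cO[-2]$, the gluing of two markings has $K_c=\cO_{\mathrm{node}}[-1]$, and the collapse of a rational component has $K_c=0$.
These three cases lead to (1), (3) and (4).
The argument differs from the earlier one in three respects.

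\smallskip\noindent
(a) We prove (4) in the opposite direction.
The map from the universal curve to $\RoM(\tau,\beta)$ is a precomposition, so it exists on the derived level without any gluing, and it is \'etale since $K_c=0$.
To invert it, we only have to contract components in underived families of constant topological type.

\smallskip\noindent
(b) We compute the class in (1) inside the deformation space that defines it.
No second degeneration is involved.

\smallskip\noindent
(c) We treat (5) and (6) together.
Both rest on the invariance of fundamental classes under a proper birational map.
This step is taken without comment in \cite{PY}, and we justify it for motivic homology in Lemma \ref{lem:dimension}.

\smallskip
Our argument is closest to that of Behrend \cite{Beh}.
He makes the same three sheaf computations in order to compare obstruction theories, and the \'etale map $\kappa$ and the birational maps $\rho$ below come from his Lemma 7 and Propositions 8 and 9.
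The point of this paper is that these computations already yield the derived analytic statements.
The passage from pullback diagrams to equalities of classes follows \cite[\S6]{PY}.
In algebraic geometry, derived stacks of stable maps were studied by Sch\"urg, To\"en and Vezzosi \cite{STV}, and applied to the axioms in G-theory by Mann and Robalo \cite{MR}.

\bigskip
\paragraph{\textbf{General references}}

We take as given the foundations in which Theorem \ref{thm:main} is formulated: derived analytic geometry and mapping stacks \cite{PYR,PYH}, the six operations \cite{AGV}, and the general formalism of fundamental classes \cite{Kha}.
We also use classical facts on algebraic curves \cite{Knu,Beh} and the description of motivic cohomology in weight zero \cite{Ayo,Vez1,Vez2}.
Each of these inputs is stated below.

The ground field $k$ is any complete, nontrivially valued non-archimedean field.
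Topological statements about rigid spaces refer to the associated adic spaces (see \cite{Hub}).
Fiber products are derived, and lci means derived lci.

\section{Virtual fundamental classes of derived stacks} \label{sec:vfc}

In this section, we recall the general formalism and prove two lemmas about it.

We write $\bbL_u$ for the analytic cotangent complex of a morphism $u\colon P\to Q$ of derived $k$-analytic stacks.
It will always be perfect, with dual $\bbT_u$.
Let $T\subset T'$ be a square-zero extension of derived affinoids by a module $J$.
Given a map $T'\to Q$ and a lift to $P$ over $T$, the extensions of the lift to $T'$ are the null-homotopies of a natural obstruction
\begin{equation}\label{eq:obstruction}
o\in\Map(\bbL_u|_T,J[1]).
\end{equation}
Moreover, the Postnikov tower of a derived affinoid consists of square-zero extensions, and maps to a derived $k$-analytic stack are recovered as the limit along this tower (see \cite{PYR}).
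It follows that \emph{if $u$ is \'etale, i.e.\ $\bbT_u=0$, and $u$ is an isomorphism on truncations, then $u$ is an equivalence.}

For a morphism $f\colon M\to Y$, we put
\[\rH_d(M/Y)\coloneqq\HBM_{2d}(M/Y,\bbQ(d))=\Hom\big(f_!\bbQ(d)[2d],\bbQ\big),\]
computed in rational \'etale rigid analytic motives over $Y$.
These groups depend only on truncations.
The six operations make them a bivariant theory in the sense of \cite{FM}, with a product $\circ$, base change maps $q^*$, and pushforwards along proper representable morphisms.
The external product is $\alpha\boxtimes\gamma=b^*\alpha\circ\gamma$, where $b$ is the structure map of the second factor.
If $\rho\colon B\to Y$ is a proper representable $S$-morphism and $\Psi$ is its base change to $M$, the projection formula reads
\begin{equation}\label{eq:projection}
\Psi_*(\rho^*\alpha\circ\gamma)=\alpha\circ\rho_*\gamma,\qquad\alpha\in\rH_*(M/Y),\ \gamma\in\rH_*(B/S).
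\end{equation}
Borel-Moore chains also satisfy smooth descent, localization along Zariski closed substacks, Poincar\'e duality for smooth morphisms, and homotopy invariance for vector bundle stacks.

Suppose that $f$ is lci.
Its deformation space $D_{M/Y}$ is the stack over $Y\times\mathbf A^1$ whose $T$-points are the $Y$-morphisms $T\times_{\mathbf A^1}\{0\}\to M$.
It restricts to $Y\times\mathbf G_{\mathrm m}$ away from $0$, and to the vector bundle stack $p\colon\bbT_{M/Y}[1]\to M$ over $0$.
The boundary map of the localization sequence specializes $1\in\rH_0(Y/Y)$ to a class $\mathrm{sp}(1)\in\rH_0(\bbT_{M/Y}[1]/Y)$.
The smooth pullback $p^!$ is bijective, and the virtual fundamental class is defined by
\[p^![M/Y]=\mathrm{sp}(1).\]
The product with $[M/Y]$, or with a base change of this class, is denoted by $f^!$.
For smooth $f$ it is the usual smooth pullback.
For lci morphisms $M\to Y\to Z$ and any $q\colon Y'\to Y$, we have
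\begin{equation}\label{eq:khan}
[M/Y]\circ[Y/Z]=[M/Z],\qquad q^*[M/Y]=[M\times_YY'/Y'].
\end{equation}
These are \cite[Theorems 3.12 and 3.13]{Kha}.
Khan's formalism uses only the deformation space and the six operations, and so applies to analytic stacks (see the introduction of \cite{Kha}).
Finally, the top Chern class $c_r(E)$ of a vector bundle $E\to M$ of rank $r$ is the class whose pullback to $E$ is $0_*[M/E]$, where $0$ is the zero section.

The first lemma is the analog of \cite[Proposition 5.6]{BF}, and a case of the excess intersection formula \cite[Proposition 3.15]{Kha}.
We prove it from the definition.

\begin{lemma}\label{lem:euler}
Let $j\colon M_0\to M$ be a morphism between stacks that are lci over $S$.
Assume that $j$ is an isomorphism on truncations, and that $\bbT_j\simeq E[-2]$ for a vector bundle $E$ of rank $r$.
Then $[M/S]=c_r(E)\cap[M_0/S]$.
\end{lemma}

\begin{proof}
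We claim that $D_{M_0/S}\to D_{M/S}$ is a closed immersion on truncations.
Consider a point of $D_{M/S}$ with values in an underived affinoid $T=\Sp A$ over $S$.
It consists of a function $z\in A$ and a map $T_0\to M$ from the derived zero locus of $z$.
The space $T_0$ is a square-zero extension of $\Sp(A/z)$ by $I[1]$, where $I\subset A$ is the annihilator of $z$.
Over $\Sp(A/z)$ the map lifts uniquely to $M_0$.
The obstruction \eqref{eq:obstruction} to extending this lift lies in the discrete space
\[\Map(E^\vee[2],I[2])=\Hom(E^\vee,I).\]
Locally on $T$ we can trivialize $E$, and the obstruction becomes a tuple $(o_1,\dots,o_r)\in I^r\subset A^r$, natural in $A$.
So the functor of lifts is represented by $\Sp A/(o_1,\dots,o_r)$, which proves the claim.

This closed immersion is the identity over $\mathbf G_{\mathrm m}$.
Over $0$, it is the truncation of the first map in the fiber sequence
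\[\bbT_{M_0/S}[1]\xrightarrow{\ i\ }j^*\bbT_{M/S}[1]\longrightarrow E.\]
Let $p$ be the projection of the middle term to $M_0$.
Since $i$ is a base change of the zero section of $E$, we have $i_*i^!=p^*c_r(E)\cap-$.
Boundary maps commute with pushforward along closed immersions, so
\[p^![M/S]=i_*(pi)^![M_0/S]=p^*c_r(E)\cap p^![M_0/S]=p^!\big(c_r(E)\cap[M_0/S]\big).\]
We conclude by the injectivity of $p^!$.
\end{proof}

\begin{lemma}\label{lem:dimension}
Let $Y$ be a derived $k$-analytic stack and $Z\subset Y$ a Zariski closed substack of dimension less than $d$.
Then the restriction $\rH_d(Y/k)\to\rH_d((Y\setminus Z)/k)$ is injective.
\end{lemma}

\begin{proof}
By localization, it suffices to show that $\dim Z<d$ implies $\HBM_s(Z/k,\bbQ(d))=0$ for all $s$.
Passing to a smooth chart of relative dimension $e$ raises both $\dim Z$ and $d$ by $e$.
So by descent we may take $Z$ affinoid.
We may also take $k$ perfect, because extension of scalars to the completed perfection is an equivalence on rational motives (see \cite[\S\S2.8--2.9]{AGV}).
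Then $Z_{\mathrm{red}}$ has a finite stratification by smooth spaces.
Localization, descent and Poincar\'e duality reduce us to showing that $\rH^s(Z,\bbQ(-n))=0$ for $Z$ smooth affinoid and $n>0$.

This group is a direct summand of the cokernel of
\[\rH^{s+2n}(Z,\bbQ(0))\longrightarrow\rH^{s+2n}\big(Z\times(\mathbf P^1)^n,\bbQ(0)\big).\]
The weight zero motivic cohomology of a quasi-compact smooth space is the rational cohomology of its Berkovich space.
Indeed, this holds in effective motives by \cite[Theorems 1.1, 1.2 and \S3]{Vez2}, and effective motives with transfers embed fully faithfully in stable motives by Ayoub's cancellation theorem \cite[\S2.5]{Ayo} together with \cite{Vez1}.
On Berkovich spaces, dropping a factor $\mathbf P^1$ is a map of compact Hausdorff spaces with contractible fibers.
Hence the cokernel vanishes.
\end{proof}

\section{Prestable curves and derived mapping stacks} \label{sec:maps}

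In this section, we list the classical facts on curves that we need, and then study precomposition on stacks of maps.

A modular graph $\tau$ has edges, tails, and vertices $v$ labeled by genera $g(v)$.
It is stable if $2g(v)+\mathrm{val}(v)\ge3$ for all $v$.
A $\tau$-marked prestable curve is a collection of $\mathrm{val}(v)$-pointed prestable curves $C_v$ of genus $g(v)$, which we glue along the edges.
We denote by $\oMpre_\tau$ the moduli stack of such curves, by $\oCpre_\tau$ the universal glued curve, and by $\oCpre_v$ the universal $C_v$.
Nodes and markings are called special points.
These stacks are underived.
They are analytifications of algebraic stacks, as are the morphisms in the following list (see \cite{Knu,Beh}).

\begin{enumerate}
\item[(C1)] The stack $\oMpre_\tau$ is smooth and equidimensional, and the locus where $\coprod_vC_v$ has $r$ nodes has codimension $r$.
Stable curves form a dense Zariski open substack $\oM_\tau$, and stabilization is a retraction $\st\colon\oMpre_\tau\to\oM_\tau$.

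\item[(C2)] Let $\sigma$ result from forgetting a tail $t$ at a vertex $w$ of $\tau$.
Put $B\coloneqq\oCpre_w$, with its projection $q$ to $\oMpre_\sigma$.
The curve $C\coloneqq q^*\oCpre_\sigma$ comes with a tautological section $x$ of $C_w$.
Knudsen's construction \cite[\S2]{Knu} gives a $\tau$-marked curve $C'$ over $B$ and a map $c\colon C'\to C$ that sends the new marking $s_t$ to $x$ and respects the others.
Where $x$ is not special, $c$ is an isomorphism.
Where $x$ is special, $C'$ is obtained by inserting at $x$ a projective line, which carries $s_t$ and two other special points and is collapsed by $c$.
In particular $\cO_C\simeq\rR c_*\cO_{C'}$ on fibers, and hence after any base change.
The map $\kappa\colon B\to\oMpre_\tau$ classifying $C'$ is representable and \'etale \cite[Lemma 7]{Beh}.

\item[(C3)] Let $\sigma$ result from contracting an edge of $\tau$, and put $B\coloneqq\oMpre_\tau$.
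The gluing map $q\colon B\to\oMpre_\sigma$ satisfies $q^*\oCpre_\sigma=\oCpre_\tau$.
It is representable and finite (add markings and apply \cite[Corollary 3.9]{Knu}).

\item[(C4)] In both (C2) and (C3), the restriction of $q$ over $\oM_\sigma$ is $\Phi\colon\oM_\tau\to\oM_\sigma$.
Stabilizing the $\tau$-marked curve over $B$ gives a retraction $B\to\oM_\tau$ that covers $\st\colon\oMpre_\sigma\to\oM_\sigma$.
\end{enumerate}

Now fix a smooth morphism $X\to S$.
Let $p\colon C\to B$ be a proper flat representable morphism of underived stacks.
We denote by $\cM(C)$ the derived stack over $B\times S$ whose $T$-points are the $S$-morphisms $f\colon C_T\to X$.
Its formation commutes with base change in $B$.
Its tangent complex over $B\times S$ is $\rR p_*f^*\bbT_{X/S}$, functorially in $C$ (see \cite{PYH}).
So when $C$ is a family of curves, $\cM(C)$ is lci over $B\times S$.

An A-graph $(\tau,\beta)$ assigns to each vertex a curve class, that is, a one-cycle on $X$ up to analytic equivalence.
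The class of a map is additive over components and locally constant in families.
By construction (see \cite[\S4]{PYK}),
\[\RoM(\tau,\beta)\subset\cM(\oCpre_\tau)\]
is the open substack where each $f|_{C_v}$ is stable of class $\beta(v)$.
Stability means that on geometric fibers, the normalization of every contracted component, with its special points, is a stable curve.
It can be tested either on the $C_v$ or on the glued curve.
It is a Zariski open condition, since it says that the automorphism group has dimension zero, and fiber dimension is upper semicontinuous (see \cite{Duc}).

The next two lemmas describe precomposition on tangent complexes and on truncations.

\begin{lemma}\label{lem:tangent}
Let $c\colon C'\to C$ be a morphism of proper flat families over $B$, and put $K_c\coloneqq\fib(\cO_C\to\rR c_*\cO_{C'})$.
The relative tangent complex of $c^*\colon\cM(C)\to\cM(C')$ at a point $f$ is
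\[\rR p_*\big(f^*\bbT_{X/S}\otimes K_c\big),\]
functorially in $c$.
\end{lemma}

\begin{proof}
It is the fiber of $\rR p_*f^*\bbT_{X/S}\to\rR p_*\rR c_*c^*f^*\bbT_{X/S}$.
Apply the projection formula and proper base change for $c$ (see \cite{PYH}).
\end{proof}

\begin{lemma}\label{lem:factor}
Let $c\colon C'\to C$ be a surjection of underived rigid spaces such that $\cO_C\to c_*\cO_{C'}$ is injective.
A morphism $f'\colon C'\to X$ factors through $c$ in at most one way.
It does factor in each of the following cases:
\begin{enumerate}
\item[(i)] $c$ is a proper family of connected nodal curves, and $f'$ is constant on its geometric fibers;
\item[(ii)] $c$ glues two markings $s_v,s_w$ of a family of nodal curves into a section $s_e$, and $f's_v=f's_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two factorizations agree on points and on functions, so they are equal.
Existence is therefore an \'etale local question on $C$.
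We argue as in the classical rigidity lemma.
For an affinoid open $V\subset X$, we have $f'^{-1}(V)=c^{-1}(W)$ for some open $W\subset C$.
In case (i), choose a section $s$ and take $W=(f's)^{-1}(V)$.
In case (ii), $c$ is a closed surjection and $f'^{-1}(V)$ is a union of its fibers.
So we may assume that $X$ is affinoid, and then it is enough to descend functions.
In case (i) this follows from $c_*\cO_{C'}=\cO_C$, and in case (ii) from the exact sequence
\begin{equation}\label{eq:node}
0\longrightarrow\cO_C\longrightarrow c_*\cO_{C'}\xrightarrow{\ s_v^*-s_w^*\ }s_{e*}\cO\longrightarrow0
\end{equation}
that defines the glued curve.
\end{proof}

\section{Proofs of Behrend-Manin axioms} \label{sec:axioms}

In this section, we prove the six parts of Theorem \ref{thm:main} in order.

\subsection{Mapping to a point}

Take $B=\oM_\tau$, and regard $\pi\colon\oC_\tau\to B$ as a morphism of families over $B$.
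Since a constant map is stable exactly when its domain is, precomposition with $\pi$ gives
\[j\colon\oM_\tau\times X=\cM(B)\longrightarrow\RoM(\tau,0).\]
By Lemma \ref{lem:factor}(i), $j$ is an isomorphism on truncations.
We have $K_\pi=\rR^1\pi_*\cO[-2]$, and $\rR^1\pi_*\cO$ is locally free of rank $g(\tau)$.
So Lemma \ref{lem:tangent} gives
\[\bbT_j\simeq\big(\rR^1\pi_*\cO\boxtimes\bbT_{X/S}\big)[-2],\]
and (1) follows from Lemma \ref{lem:euler}.\qed

\begin{remark}\label{rem:constant}
Maps of class $0$ are constant whenever $X/S$ has a relatively ample line bundle.
For a general target, (1) is to be read as a statement about the substack of constant maps, and the proof above needs no positivity.
This substack is always open.
Indeed, the truncation of $\cM(B)\to\cM(\oC_\tau)$ is a monomorphism by Lemma \ref{lem:factor}.
It is also \'etale, because the space in \eqref{eq:obstruction} is contractible when $J$ is discrete and $\bbL_j$ is a vector bundle shifted by $2$.
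\end{remark}

\subsection{Products}

A map from a disjoint union is a pair of maps.
Hence $\RoM(\tau_1\sqcup\tau_2,\beta_1\sqcup\beta_2)=M_1\times_SM_2$, where $M_i\coloneqq\RoM(\tau_i,\beta_i)$.
Writing $b$ for the map $M_2\to S$, we obtain (2) from \eqref{eq:khan}:
\[[M_1\times_SM_2/S]=[M_1\times_SM_2/M_2]\circ[M_2/S]=b^*[M_1/S]\circ[M_2/S].\]
The last term is $[M_1/S]\boxtimes[M_2/S]$.\qed

\subsection{Cutting edges}

Take $B=\oMpre_\tau=\oMpre_\sigma$.
Applying $\cM$ to the square on the left gives the square on the right:
\[\begin{tikzcd}
B\sqcup B\rar{\nabla}\dar[swap]{s_v\sqcup s_w}&B\dar{s_e}\\
\oCpre_\sigma\rar{c}&\oCpre_\tau
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\cM(\oCpre_\tau)\rar{c^*}\dar&\cM(\oCpre_\sigma)\dar\\
B\times X\rar{\Delta}&B\times(X\times_SX).
\end{tikzcd}\]
By \eqref{eq:node}, the natural map $K_c\to s_{e*}K_\nabla=s_{e*}\cO_B[-1]$ is an equivalence.
By Lemma \ref{lem:tangent}, the tangent complex of $c^*$ is thus the pullback of that of $\Delta$.
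So the map from $\cM(\oCpre_\tau)$ to the fiber product is \'etale.
It is an isomorphism on truncations by Lemma \ref{lem:factor}(ii), and hence an equivalence.

Stability and curve classes are conditions on the maps $f|_{C_v}$, which are the same for $\tau$ and for $\sigma$.
Imposing them gives the pullback diagram in (3), and the equality of classes follows from \eqref{eq:khan}.\qed

\subsection{Universal curve}

We use the notation of (C2).
The stack
\[P\coloneqq\oCpre_w\times_{\oMpre_\sigma}\RoM(\sigma,\beta)\]
is open in $\cM(C)$.
Consider the composite
\[\Theta\colon P\subset\cM(C)\xrightarrow{\ c^*\ }\cM(C')\longrightarrow\cM(\oCpre_\tau),\qquad(C,x,f)\longmapsto(C',fc),\]
whose last arrow is a base change of $\kappa$.
An inserted line has three special points and is contracted by $fc$.
So $\Theta$ preserves stability and curve classes.

\begin{proposition}\label{prop:universal}
The morphism $\Theta\colon P\to\RoM(\tau,\beta)$ is an equivalence.
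\end{proposition}

\begin{proof}
Since $K_c=0$ and $\kappa$ is \'etale, $\Theta$ is \'etale by Lemma \ref{lem:tangent}.
It remains to show that a stable map $(C',f')$ over an underived affinoid $T$ lifts uniquely to $P$.
Let $Z\subset T$ be the Zariski closed locus where it becomes unstable when $s_t$ is forgotten.
As $\sigma$ is stable, a geometric point lies in $Z$ exactly when $s_t$ lies on a smooth rational component $L\ne C'_w$ that is contracted by $f'$ and has only two other special points.

\emph{Uniqueness.}
Let $(C,x,f)$ be a lift.
By (C2) and the stability of $f$, the section $x$ is special exactly over $Z$.
So the geometric fibers of $c\colon C'\to C$ are determined: $c$ is the identity outside $Z$, and collapses $L$ over $Z$.
Thus any two lifts induce lifts of $T\to\oMpre_\tau$ along $\kappa$ that agree at all geometric points.
The diagonal of $\kappa$ is a Zariski open immersion, so they agree over $T$.
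Then $f$ is determined by $fc=f'$, by Lemma \ref{lem:factor}.

\emph{Existence.}
The base change of $\Theta$ to $T$ is now an \'etale monomorphism, so it is enough to prove that it is surjective.
A finite partition of $T$ into Zariski locally closed subspaces covers all points of the adic space.
Hence it suffices to construct a lift \'etale locally on each piece of such a partition.

Over $T\setminus Z$, the triple $(C',s_t,f')$ is a lift.
Partition $Z$ into finitely many reduced pieces on which the dual graph of $C'$ is constant.
\'Etale locally on a piece, the nodes are sections, and the components $L$ form a family of three-pointed projective lines.
Remove $L$ from $C'_w$.
If it met the rest of $C'_w$ in two nodes, glue the two resulting sections and call the new node $x$.
If it met the rest in one node, let the resulting section $x$ replace the marking other than $s_t$ that lay on $L$.
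We obtain a $\sigma$-marked curve $C$, and (C2) applied to $(C,x)$ gives back $C'$.
By Lemma \ref{lem:factor}(i), $f'|_L$ factors through the base.
By Lemma \ref{lem:factor}(ii), $f'$ therefore descends to a map $f\colon C\to X$.
This map is stable of class $\beta$, so $(C,x,f)$ is a lift.
\end{proof}

Let $\pi$ be the composite of $\Theta^{-1}$ with the projection $P\to\RoM(\sigma,\beta)$.
It forgets $s_t$ and collapses the component that becomes unstable, so it is the forgetful map.
Proposition \ref{prop:universal} gives the pullback diagram in (4).
In particular $\pi$ is lci, and the equality of classes follows from \eqref{eq:khan}.\qed

\begin{remark}
Any other construction of the derived forgetful map gives the same $\pi$.
Indeed, over a derived base $T$, suppose that $c_1\colon(C',f')\to(C_1,f_1)$ is a morphism of marked maps whose truncation is the usual contraction.
The proof of Lemma \ref{lem:tangent} works over $T$ for the lci target $C_1$, and shows that precomposition with $c$ is \'etale.
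So the factorization of $c_1$ through $c$ extends uniquely from the truncation to $T$.
The resulting map $C\to C_1$ of flat $T$-spaces is an isomorphism on truncations, and hence an equivalence.
The same argument with target $X$ identifies $f$ with $f_1$.
\end{remark}

\subsection{Forgetting tails and contracting edges}

Put $M\coloneqq\RoM(\sigma,\beta)$.
For (5), let $q\colon B\to\oMpre_\sigma$ be as in (C2), and put $M'\coloneqq\RoM(\tau,\beta)$.
For (6), let $q$ be as in (C3), and put $M'\coloneqq\coprod_j\RoM(\tau,\beta_j)$.
In both cases
\begin{equation}\label{eq:basechange}
M'\simeq B\times_{\oMpre_\sigma}M.
\end{equation}
For (5), this is Proposition \ref{prop:universal}.
For (6), the identity $q^*\oCpre_\sigma=\oCpre_\tau$ shows that the right side is the open substack of $\cM(\oCpre_\tau)$ of stable maps whose class induces $\beta$.
This substack is $M'$, because classes are locally constant.

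Put $Y\coloneqq\oM_\tau\times_{\oM_\sigma}\oMpre_\sigma$ and $N\coloneqq\oM_\tau\times_{\oM_\sigma}M$.
By (C4), $q$ factors through $Y$, and we obtain a diagram
\[\begin{tikzcd}
M'\rar{\Psi}\dar&N\rar\dar&M\dar\\
B\rar{\rho}&Y\rar&\oMpre_\sigma.
\end{tikzcd}\]
The right square is a pullback by definition, and the outer rectangle is one by \eqref{eq:basechange}.
Hence so is the left square, which is the diagram in (5) or (6).

Let $d\coloneqq\dim\oM_\tau$.
The stack $B$ is smooth of dimension $d$.
The stack $Y$ is lci of virtual dimension $d$, being a fiber product of smooth stacks.
The map $\rho$ is proper and representable, because $q$ and $\Phi$ are.
By (C4), it restricts over $\oM_\sigma\subset\oMpre_\sigma$ to the identity of $\oM_\tau$.

We claim that $Y\setminus\oM_\tau$ has dimension less than $d$.
It lies over unstable curves, and an unstable curve has more nodes than its stabilization.
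In case (5), we have $\dim\oMpre_\sigma=d-1$.
By (C1), the unstable locus has dimension at most $d-2$, and the fibers of $Y$ over it are curves.
In case (6), we have $\dim\oMpre_\sigma=d+1$, and $Y$ is finite over $\oMpre_\sigma$.
Every curve in the image of $\Phi$ has a node, so $Y\setminus\oM_\tau$ lies over curves with at least two nodes, a locus of dimension at most $d-1$.
This proves the claim.

The classes $\rho_*[B/k]$ and $[Y/k]$ both restrict to $[\oM_\tau/k]$, so they are equal by Lemma \ref{lem:dimension}.
Base change to $S$ gives
\begin{equation}\label{eq:rho}
\rho_*[B_S/S]=[Y_S/S].
\end{equation}
The map $N\to Y_S$ is lci, as a base change of $M\to\oMpre_\sigma\times S$.
Therefore
\begin{align*}
\Psi_*[M'/S]&=\Psi_*\big(\rho^*[N/Y_S]\circ[B_S/S]\big)&&\text{by \eqref{eq:khan}}\\
&=[N/Y_S]\circ[Y_S/S]&&\text{by \eqref{eq:projection} and \eqref{eq:rho}}\\
&=[N/M]\circ[M/S]=\Phi^![M/S]&&\text{by \eqref{eq:khan}.}
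\end{align*}
In case (6), the left side is the locally finite sum $\sum_j\Psi_*[\RoM(\tau,\beta_j)]$.
This establishes (5) and (6), and Theorem \ref{thm:main} is proved.\qed

\end{document}
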